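\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Ld}{L_{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\mb}{\bar m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{Sharp Schauder estimates for the logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
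We determine the interior regularity of distributional solutions of $\Ld u=f$ in every dimension. The function $f$ is $\kappa$-H\"older continuous if and only if $u$ has modulus of continuity $t^\kappa/|\log t|$. More generally, we find the optimal modulus of $u$ for each modulus of $f$. This proves a conjecture of Chang-Lara and Salda\~na and identifies the data that give classical solutions. For kernels that are merely measurable, with ellipticity constants $\lambda\le\Lambda$, the optimal modulus is $|\log t|^{-2\lambda/(\lambda+\Lambda)}$. We also compute the limit of the best Harnack constant in small balls.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Laplacian on $\Rn$, $n\ge1$, is the operator
\begin{equation}\label{E1.1}
\Ld u(x)=c_n\int_{\Rn}\frac{u(x)\one_{B_1}(z)-u(x+z)}{|z|^n}\dd z+\rho_n u(x).
\end{equation}
Here $c_n=2/|S^{n-1}|$ and $\rho_n=2\log2+\psi(\frac n2)+\Gamma'(1)$, with $\psi=\Gamma'/\Gamma$. It is the derivative of $(-\Delta)^s$ at $s=0$, and its Fourier symbol is $2\log|\xi|$; see \cite[Theorem 1.1]{CW19}. We are concerned with the equation
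\begin{equation}\label{E1.2}
\Ld u=f\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\Rn$ is open. For $r>0$ put
$$T_r(u)=\int_{\Rn}\frac{|u(y)|}{(r+|y|)^n}\dd y,$$
and let $L^1_0$ be the space with norm $\norm{u}_{L^1_0}=T_1(u)$. By a \emph{solution} of \eqref{E1.2} we mean a function $u\in L^1_0$ such that $\int u\,\Ld\phi=\int f\phi$ for all $\phi\in C_c^\infty(\Omega)$. Every weak solution in the sense of \cite{BRSS26} is a solution. We identify $u$ with its continuous representative when there is one. Regularity is measured with the help of
$$\ell(t)=\frac{1}{|\log\min\{t,\frac1{10}\}|},\qquad t>0.$$

Chen and Weth \cite{CW19} developed the Dirichlet theory of $\Ld$, and boundary regularity is studied in \cite{HSLS,Sen26}. In the interior, Kassmann and Mimica \cite{KM17} obtained the modulus $\ell^\beta$, with an unspecified $\beta\in(0,1)$, for bounded $f$ and a large class of kernels; see \cite{Mim14} for earlier work on harmonic functions. Chang-Lara and Salda\~na \cite{CLS24} showed that data with modulus $\ell$ give solutions of the Dirichlet problem with modulus $\ell^{1+\beta}$, for some $\beta>0$. They conjectured that the modulus $\ell^\alpha$ for $f$ gives $\ell^{1+\alpha}$ for $u$. The work closest to ours is that of Biswas, Roy, Sen and Sharma \cite{BRSS26}. For $n\ge2$ and $f\in C^{0,\kappa}$, they proved that locally bounded weak solutions have modulus $t^\kappa\ell(t)^\beta$ for some $\beta=\beta(n)\in(0,1)$. They also proved a Harnack inequality, and Sen \cite{Sen26} has since shown that its constant is independent of the radius for small balls.

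These results leave three questions open.
\begin{enumerate}
\item[(A)] Given a modulus of continuity of $f$, what is the best modulus of $u$?
\item[(B)] Exactly which data $f$ give classical solutions?
\item[(C)] What is the best Harnack constant in small balls?
\end{enumerate}

For H\"older data, the answer to (A) is that the solution gains one full logarithm and no more. No boundedness of $u$ and no restriction on $n$ is needed.

\begin{thm}[Sharp H\"older regularity]\label{T1.1}
Let $n\ge1$, $\kappa\in(0,1)$, and let $u$ solve \eqref{E1.2}. If $f\in C^{0,\kappa}(\bar\Omega)$ and $\Omega_1\Subset\Omega$, then
$$|u(x)-u(y)|\le C\big(\norm{u}_{L^1_0}+[f]_{C^\kappa(\Omega)}\big)\,|x-y|^\kappa\,\ell(|x-y|)\quad\text{for all }x,y\in\Omega_1,$$
where $C$ depends on $n,\kappa,\Omega_1$ and $\dist(\Omega_1,\partial\Omega)$. Moreover, for each integer $k\ge0$, we have $f\in C^{k,\kappa}_{\rm loc}(\Omega)$ if and only if $u\in C^k(\Omega)$ and $D^ku$ locally has a modulus of continuity of the form $Ct^\kappa\ell(t)$.
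\end{thm}

We can answer (A) for all data. Call $\omega:(0,\infty)\to(0,\infty)$ a \emph{modulus} if $\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing. We allow $\omega\equiv1$, and we write $[f]_{\omega,D}=\sup_{x\ne y\in D}|f(x)-f(y)|/\omega(|x-y|)$. For $0<t\le r\le\frac1{10}$ define
\begin{equation}\label{E1.3}
\omega_r^*(t)=\omega(t)\ell(t)+t\int_t^r\frac{\omega(s)\ell(s)^2}{s^2}\dd s,\qquad \omega^*=\omega^*_{1/10}.
\end{equation}
Clearly $\omega_r^*\le\omega^*$.

\begin{thm}[Optimal modulus of continuity]\label{T1.2}
Let $n\ge1$ and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] There are $r_0,C>0$, depending only on $n$, such that if $r\le r_0$ and $u$ solves \eqref{E1.2} in $B_{3r}$, then
$$|u(x)-u(y)|\le C\Big([f]_{\omega,B_{3r}}+\frac{\norm{f}_{L^\infty(B_{3r})}+T_r(u)}{\omega(r)}\Big)\,\omega_r^*(|x-y|)\quad\text{for }x,y\in B_{r/2}.$$
\item[(ii)] There are a bounded continuous $u\in L^1_0$ and a bounded $f$ with $[f]_{\omega,B_1}<\infty$ such that $\Ld u=f$ in $B_1$, $u=0$ on $\{x_1=0\}$, and, for some $c>0$,
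$$u(x)\ge c\,\omega^*(x_1)\quad\text{for all }x\in B_{1/100}\text{ with }x_1>0.$$
\end{enumerate}
\end{thm}

Here are some examples, up to constants and for small $t$, with $\alpha>0$ and $0<\kappa<1$:
$$\begin{array}{c|c|c|c|c|c}
\omega&1&\ell^\alpha&t^\kappa&t\log\frac1t&t\\[1mm]\hline
\rule{0pt}{4.5mm}\omega^*&\ell&\ell^{1+\alpha}&t^\kappa\ell&t\log\log\frac1t&t
\end{array}$$
The second example yields the conjecture stated after Theorem 1.1 of \cite{CLS24}, with the weights proposed there. Weak solutions of the Dirichlet problem are recalled in Section~\ref{S2}.

\begin{cor}[The Chang-Lara--Salda\~na conjecture]\label{C1.3}
Let $\Omega$ be a bounded Lipschitz open set, $\alpha>0$, and $d(x,y)=\dist(\{x,y\},\partial\Omega)$. Let $u$ be a weak solution of \eqref{E1.2} with $u=0$ outside $\Omega$. Then, with suprema taken over $x\ne y$ in $\Omega$,
$$\sup\ell^{1+\alpha}(d(x,y))\frac{|u(x)-u(y)|}{\ell^{1+\alpha}(|x-y|)}\le C\Big(\norm{u}_{L^1}+\norm{f}_{\infty}+\sup\ell^{1+\alpha}(d(x,y))\frac{|f(x)-f(y)|}{\ell^{\alpha}(|x-y|)}\Big),$$
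where $C=C(n,\alpha,\Omega)$. The term $\norm{u}_{L^1}$ can be omitted if $0$ is not a Dirichlet eigenvalue of $\Ld$ in $\Omega$.
\end{cor}

The answer to (B) depends on how the integral in \eqref{E1.1} is read. Let $\Ld^\eps$ be the operator obtained by integrating only over $|z|\ge\eps$, and consider the following weakening of Dini's condition:
\begin{equation}\label{Dini}
\int_0^{1/10}\frac{\omega(s)}{s\,|\log s|}\dd s<\infty.
\end{equation}

\begin{thm}[Classical solutions]\label{T1.4}
Let $n\ge1$ and let $u$ solve \eqref{E1.2}.
\begin{enumerate}
\item[(i)] The function $f$ is continuous if and only if $u$ is continuous and $\Ld^\eps u\to f$ locally uniformly in $\Omega$ as $\eps\to0$.
\item[(ii)] If $[f]_{\omega,\Omega}<\infty$ and \eqref{Dini} holds, then $u$ is locally Dini continuous, so the integral in \eqref{E1.1} converges absolutely in $\Omega$. If \eqref{Dini} fails, then for the solution in Theorem~\ref{T1.2}(ii) this integral does not converge absolutely at $x=0$.
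\end{enumerate}
\end{thm}

We prove the Schauder estimate for the more general operators
\begin{equation}\label{kernel}
L_Ku(x)=\int_{\Rn}\big(u(x)\one_{B_1}(z)-u(x+z)\big)K(x,z)\dd z,\qquad \frac{\lambda}{|z|^n}\le K(x,z)\le\frac{\Lambda}{|z|^n},
\end{equation}
where $0<\lambda\le\Lambda$ and $K$ has some continuity in $x$ (Theorem~\ref{T3.1}). Without such continuity part of the logarithm is lost. The next theorem says how much, and so gives the optimal exponent in the Kassmann--Mimica estimate for the kernels \eqref{kernel}.

\begin{thm}[Measurable kernels]\label{T1.5}
Let $n\ge1$, let $K$ be a Borel kernel as in \eqref{kernel}, and set
$$\beta=\frac{2\lambda}{\lambda+\Lambda}.$$
If $u$ is a viscosity solution of $L_Ku+\rho u=f$ in $\Omega$, with $\rho$ and $f$ bounded, and $\Omega_1\Subset\Omega$, then
$$|u(x)-u(y)|\le C\big(\norm{u}_{L^1_0}+\norm{f}_\infty\big)\,\ell(|x-y|)^\beta\quad\text{for all }x,y\in\Omega_1,$$
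where $C$ depends on $n,\lambda,\Lambda,\norm{\rho}_\infty,\Omega_1$ and $\dist(\Omega_1,\partial\Omega)$. For every $n$ and $\lambda\le\Lambda$, the modulus $\ell^\beta$ cannot be replaced by $o(\ell^\beta)$, even for kernels that are radial in $z$.
\end{thm}

Our last result answers (C).

\begin{thm}[Harnack inequality]\label{T1.6}
Let $n\ge1$ and $\theta\in(0,1)$. There are $r_0=r_0(n)$ and $C=C(n,\theta)$ such that, if $r\le r_0$ and $u$ solves \eqref{E1.2} in $B_r$ with $u\ge0$ in $B_r$, then
\begin{equation}\label{E1.6}
\sup_{B_{\theta r}}u\le C\Big(\inf_{B_{\theta r}}u+\ell(r)\big(\norm{f}_{L^\infty(B_r)}+T_r(u_-)\big)\Big).
\end{equation}
Let $H(r,\theta)$ be the least constant such that $\sup_{B_{\theta r}}u\le H(r,\theta)\inf_{B_{\theta r}}u$ whenever $u\ge0$ in $\Rn$ and $\Ld u=0$ in $B_r$. Then
\begin{equation}\label{E1.7}
\lim_{r\to0}H(r,\theta)=\Big(\frac{1+\theta}{1-\theta}\Big)^n.
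\end{equation}
\end{thm}

The independence of $C$ from $r$ is due to Sen \cite[Theorem 1.2]{Sen26}, who treats globally nonnegative solutions and has no factor $\ell(r)$. Scale-invariant Harnack inequalities for related isotropic L\'evy processes appear in \cite{KiM12,GK18,Mal25}. The main new point in Theorem~\ref{T1.6} is the limit \eqref{E1.7}.

As in \cite{BRSS26}, our proof of the Schauder estimate uses the doubling of variables of Ishii and Lions \cite{IL90}, in its nonlocal form \cite{BCI11}. In \cite{BRSS26} the positive term comes from a cone of jumps whose length is at most the distance $h$ between the two points. We instead use all jumps longer than $h$, and these supply the factor $|\log h|$. We compare averages of $u$ over overlapping cubes, an analytic counterpart of couplings of jump processes such as \cite{LW19}. This leads to a one-dimensional integral equation whose exact solution is \eqref{E1.3}. Theorem~\ref{T1.5} needs a different argument, which follows the upper and lower bounds for $u$ through all dyadic scales.

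Section~\ref{S2} contains preliminary material, and Section~\ref{S3} the Schauder estimates. Optimality and classical solutions are treated in Section~\ref{S4}, measurable kernels in Section~\ref{S5}, and the Harnack inequality in Section~\ref{S6}.

\section{Viscosity solutions and preliminary results}\label{S2}

We write $\sigma=|S^{n-1}|$. The constants $c,C>0$ may change from line to line. Consider
\begin{equation}\label{E2.1}
L_Ku+\rho(x)u=f\quad\text{in }\Omega,
\end{equation}
where $K$ is a Borel kernel as in \eqref{kernel}, $f$ is bounded, and $|\rho|\le A$. We assume neither symmetry of $K$ nor a sign of $\rho$. Equation \eqref{E1.2} is the case $K=c_n|z|^{-n}$, $\rho=\rho_n$.

\begin{defi}\label{D2.1}
A function $u\in L^1_0\cap C(\Omega)$ is a viscosity subsolution of \eqref{E2.1} if the following holds. Suppose that $B_\delta(x_0)\subset\Omega$, and that $\phi$ is Lipschitz with $\phi\ge u$ in $B_\delta(x_0)$ and $\phi(x_0)=u(x_0)$. Then the function $\phi_\delta$, equal to $\phi$ in $B_\delta(x_0)$ and to $u$ elsewhere, satisfies $L_K\phi_\delta(x_0)+\rho(x_0)u(x_0)\le f(x_0)$. Supersolutions are defined by reversing the inequalities, and a viscosity solution is both a subsolution and a supersolution.
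\end{defi}

Viscosity solutions in the sense of \cite{BRSS26} satisfy this definition, and so do locally Lipschitz functions in $L^1_0$ that solve the equation pointwise. We use the definition only through the following standard fact (compare \cite[Lemma 3.3]{CS09}) and its analogue for supersolutions.

\begin{lem}\label{L2.2}
Let $u$ be a viscosity subsolution of \eqref{E2.1}, and suppose that $u(x_0+z)\le u(x_0)+M|z|$ for small $z$. Then the integral defining $L_Ku(x_0)$ converges absolutely, and $L_Ku(x_0)+\rho(x_0)u(x_0)\le f(x_0)$.
\end{lem}

\begin{proof}
Near $z=0$, the negative part of the integrand is at most $M\Lambda|z|^{1-n}$, which is integrable. Take $\phi(x)=u(x_0)+M|x-x_0|$ and let $\delta\to0$. The integral over $B_\delta$ tends to zero, and monotone convergence applies to the rest.
\end{proof}

The next proof uses the weighted maximum argument of \cite[Section 3]{Sen26}.

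\begin{lem}[Local boundedness]\label{L2.3}
There are $r_0\in(0,\frac1{10}]$ and $C$, depending on $n,\lambda,\Lambda,A$, such that every viscosity subsolution of \eqref{E2.1} in $B_r$, $r\le r_0$, satisfies
$$\sup_{B_{\theta r}}u\le C(1-\theta)^{-n}\,\ell(r)\big(\norm{f}_{L^\infty(B_r)}+T_r(u_+)\big)\quad\text{for }0<\theta<1.$$
\end{lem}

\begin{proof}
By approximating $r$ from below, we may assume that $u\in C(\bar B_r)$. Let $x_0$ maximize $(r-|x|)^nu(x)$ in $\bar B_r$. We may assume that the maximum is positive, and we put $d=r-|x_0|$. For $|z|\le d/2$,
$$u(x_0+z)\le(1-|z|/d)^{-n}u(x_0)\le(1+C|z|/d)\,u(x_0).$$
For $|z|\ge d/2$ we have $r+|x_0+z|\le5r|z|/d$. Lemma~\ref{L2.2} therefore gives
$$\norm{f}_{L^\infty(B_r)}\ge\big(\lambda\sigma\log(2/d)-C\big)u(x_0)-\Lambda(5r/d)^nT_r(u_+).$$
If $r_0$ is small, the coefficient of $u(x_0)$ is at least $c/\ell(r)$. Multiplying by $(d/r)^n\ell(r)$ gives the result.
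\end{proof}

To pass from \eqref{E2.1} to solutions of \eqref{E1.2} we mollify. Let $u_\delta$ and $f_\delta$ be the convolutions of $u$ and $f$ with a standard radial mollifier supported in $B_\delta$. Testing \eqref{E1.2} with translates of the mollifier and using Fubini's theorem, we get
\begin{equation}\label{E2.2}
\Ld u_\delta(x)=f_\delta(x)\quad\text{if }\dist(x,\Omega^c)>\delta,\qquad\text{and}\qquad u_\delta\to u\ \text{ in }L^1_0.
\end{equation}
In particular, Lemma~\ref{L2.3} holds for solutions of \eqref{E1.2}.

Next we collect the properties of $\omega_r^*$. The identity (iii) is the reason for the definition \eqref{E1.3}.

\begin{lem}\label{L2.4}
Let $\omega$ be a modulus and $0<t\le r\le\frac1{10}$.
\begin{enumerate}
\item[(i)] $\omega_r^*(t)$ is nondecreasing and $\omega_r^*(t)/t$ is nonincreasing in $t$.
\item[(ii)] $\omega(r)\ell(r)\,t/r\le\omega_r^*(t)\le\ell(r)\omega(t)$.
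\item[(iii)] $\displaystyle\omega_r^*(t)\log\frac1t-t\int_t^r\frac{\omega_r^*(s)}{s^2}\dd s=\omega(t)$.
\item[(iv)] $\displaystyle\int_0^r\omega_r^*(s)\frac{\dd s}s\le2\int_0^r\omega(s)\ell(s)\frac{\dd s}s$.
\item[(v)] If $\omega(s)\le C_1(s/t)^\gamma\omega(t)$ for all $s\ge t$, with $\gamma<1$, then $\omega^*(t)\le\omega(t)\ell(t)+C\omega(t)\ell(t)^2$, where $C=C(C_1,\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\omega$ is locally Lipschitz, and $\ell'=\ell^2/t$. Write $\omega_r^*=\omega\ell+tI(t)$. Then, almost everywhere,
$$(\omega_r^*)'=\omega'\ell+I\ge0,\qquad(\omega_r^*/t)'=(\omega/t)'\ell\le0,\qquad(I/\ell)'=-\omega_r^*/t^2.$$
The first two formulas give (i) and the lower bound in (ii). The third shows that the integral in (iii) equals $I(t)/\ell(t)$, which proves (iii). Since $\omega(s)/s\le\omega(t)/t$ for $s\ge t$, we have $tI(t)\le\omega(t)(\ell(r)-\ell(t))$. This is the upper bound in (ii). Part (iv) follows from $\int_0^rI=\int_0^r\omega\ell^2\dd s/s$ and $\ell\le1$. Finally, $\ell(s)\le(1+\log(s/t))\ell(t)$ for $s\ge t$. Under the hypothesis of (v) this gives
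$$tI(t)\le C_1\omega(t)\ell(t)^2\int_1^\infty(1+\log\tau)^2\tau^{\gamma-2}\dd\tau.\qedhere$$
\end{proof}

Applying (v) to the constant modulus, we obtain for every $\omega$
\begin{equation}\label{E2.3}
\omega^*(t)\le\omega(t)\ell(t)+C\omega(1)\ell(t)^2.
\end{equation}

Finally, we recall the variational setting of \cite{CW19}. For bounded $\Omega$, let $\HH(\Omega)$ be the Hilbert space of those $u\in L^2(\Rn)$ that vanish outside $\Omega$ and satisfy $\iint_{|x-y|\le1}|u(x)-u(y)|^2|x-y|^{-n}<\infty$. It embeds compactly in $L^2(\Omega)$. The bilinear form of $\Ld$ on $\HH(\Omega)$ is
\begin{equation}\label{E2.4}
\begin{split}
\cE(u,w)&=\frac{c_n}2\iint_{|x-y|\le\delta}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^n}\dd x\dd y\\
&\quad-c_n\iint_{|x-y|>\delta}\frac{u(y)w(x)}{|x-y|^n}\dd x\dd y+\Big(\rho_n+2\log\frac1\delta\Big)\int uw,
\end{split}
\end{equation}
and the right-hand side does not depend on $\delta\in(0,1]$. A weak solution of the Dirichlet problem is a function $u\in\HH(\Omega)$ with $\cE(u,w)=\int fw$ for all $w\in\HH(\Omega)$.

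\section{Schauder estimates}\label{S3}

In this section $\omega$ is a modulus with $\omega(1)\le1$. For $x,y\in\Omega$ we assume that
\begin{gather}
|K(x,z)-K(x,z')|\le A\,\frac{\omega(|z-z'|)}{\omega(|z|)}\,|z|^{-n}\quad\text{if }0<|z-z'|\le|z|/2,\label{E3.1}\\
|z|^n|K(x,z)-K(y,z)|+|\rho(x)-\rho(y)|\le A\,\omega(|x-y|).\label{E3.2}
\end{gather}

\begin{thm}\label{T3.1}
Assume \eqref{kernel}, \eqref{E3.1}, \eqref{E3.2} and $|\rho|\le A$. Assume also that either $K$ is independent of $x$, or $\omega$ satisfies \eqref{Dini}. There are $r_0,C>0$ such that every viscosity solution of \eqref{E2.1} in $B_{2r}$, $r\le r_0$, satisfies
$$|u(x)-u(y)|\le C\Big([f]_{\omega,B_{2r}}+\frac{\norm{f}_{L^\infty(B_{2r})}+T_r(u)}{\omega(r)}\Big)\,\omega_r^*(|x-y|)\quad\text{for }x,y\in B_{r/2}.$$
The constants depend only on $n,\lambda,\Lambda,A$, except that $r_0$ also depends on $\omega$ when $K$ depends on $x$.
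\end{thm}

The bound $|\nabla_zK|\le C|z|^{-n-1}$ implies \eqref{E3.1} for every modulus. Thus the theorem gives the exponent $\beta=1$ for all the operators in \cite[Section 3]{BRSS26}. For $\omega\equiv1$, conditions \eqref{E3.1} and \eqref{E3.2} hold automatically with a suitable $A$. So bounded data give the modulus $\ell$ for every translation invariant kernel satisfying \eqref{kernel}.

\begin{proof}
Normalize $u$ so that $[f]_{\omega,B_{2r}}\le1$ and $\norm{f}_{L^\infty(B_{2r})}+T_r(u)\le\omega(r)$. Lemma~\ref{L2.3}, applied to $\pm u$, gives
\begin{equation}\label{E3.3}
|u|\le C\omega(r)\ell(r)\quad\text{in }\bar B_{3r/2}.
\end{equation}
Fix $\eps>0$ and put $\varphi=\omega_r^*+\eps$ and $\Theta=\omega+\eps/\ell$ on $(0,r]$. By Lemma~\ref{L2.4}, $\varphi$ is nondecreasing and $\varphi(t)/t$ is nonincreasing. Since $\log(1/t)\ge2$, the same lemma gives
\begin{equation}\label{E3.4}
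\varphi(t)\le\ell(r)\Theta(t),\qquad\varphi(t)\log\frac1t-t\int_t^r\frac{\varphi(s)}{s^2}\dd s\ge\frac12\Theta(t).
\end{equation}
Writing $m=(x+y)/2$, define
$$M=\sup\Big\{\frac{r-|m|}{r}\cdot\frac{u(x)-u(y)}{\varphi(|x-y|)}\ :\ |m|\le r,\ 0<|x-y|\le r\Big\}.$$
It suffices to show that $M\le C$ with $C$ independent of $\eps$, and then to let $\eps\to0$.

Suppose that $M>0$. Since $u$ is uniformly continuous on $\bar B_{3r/2}$ and $\varphi\ge\eps$, the supremum is attained at a pair $\xb\ne\yb$, with midpoint $\mb\in B_r$. Set
$$h=|\xb-\yb|,\qquad d=r-|\mb|,\qquad N=\frac{Mr}{d},\qquad R=\frac d4,\qquad R'=\frac R{\sqrt n}.$$
If $h>R'/2$, then \eqref{E3.3} and Lemma~\ref{L2.4}(ii) give $M\le Cd/h\le C$. So assume that $h\le R'/2$. Then $B_R(\xb)$ and $B_R(\yb)$ lie in $B_r$. We have $u(\xb)-u(\yb)=N\varphi(h)$, and by maximality
\begin{equation}\label{E3.5}
|u(x)-u(y)|\le N\Big(1+\frac{2|m-\mb|}{d}\Big)\varphi(|x-y|)\quad\text{if }|m-\mb|\le\frac d2,\ 0<|x-y|\le r.
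\end{equation}
Apply this to the pairs $(\xb+z,\yb)$ and $(\xb,\yb+z)$, and use $\varphi(h+|z|)\le(1+|z|/h)\varphi(h)$. We find
\begin{equation}\label{E3.6}
\max\big\{u(\xb+z)-u(\xb),\ u(\yb)-u(\yb+z)\big\}\le3N\varphi(h)\frac{|z|}h\quad\text{for }|z|<h.
\end{equation}
Hence Lemma~\ref{L2.2} applies at both points. Together with \eqref{E3.2} and \eqref{E3.3}, it yields
\begin{equation}\label{E3.7}
L_Ku(\xb)-L_Ku(\yb)\le C\omega(h)+CN\varphi(h).
\end{equation}
Let $D(z)=N\varphi(h)-\big(u(\xb+z)-u(\yb+z)\big)$. The left-hand side of \eqref{E3.7} equals $I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int_{|z|<h}\Big[\big(u(\xb)-u(\xb+z)\big)K(\xb,z)-\big(u(\yb)-u(\yb+z)\big)K(\yb,z)\Big]\dd z,\\
I_2&=\int_{h\le|z|<R}D(z)K(\xb,z)\dd z,\\
I_3&=N\varphi(h)\int_{R\le|z|<1}K(\xb,z)\dd z-\underbrace{\int_{|z|\ge R}\big(u(\xb+z)-u(\yb+z)\big)K(\xb,z)\dd z}_{J},\\
I_4&=\int_{|z|\ge h}\big(u(\yb)\one_{B_1}(z)-u(\yb+z)\big)\big(K(\xb,z)-K(\yb,z)\big)\dd z.
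\end{align*}

\medskip\noindent\underline{Estimate of $I_1$.} By \eqref{E3.6}, $I_1\ge-CN\varphi(h)$.

\medskip\noindent\underline{Estimate of $I_2$.} Let $e=(\xb-\yb)/h$. Let $Q_s$ be a cube of side $s$, centred at the origin, with an edge parallel to $e$ and with orientation independent of $s$. The kernel
$$K_0(z)=\int_h^{R'}\one_{Q_s}(z)\frac{\dd s}{s^{n+1}}$$
is supported in $B_R$ and satisfies $K_0(z)\le C\min\{h^{-n},|z|^{-n}\}$. Fix $c_1=c_1(n,\lambda)\in(0,\lambda\sigma]$ with $c_1K_0\le K(\xb,\cdot)$. By \eqref{E3.5}, the function $\tilde D(z)=D(z)+2N\varphi(h)|z|/d$ satisfies $0\le\tilde D\le CN\varphi(h)$ in $B_R$. Since $\int_{B_R}|z|^{1-n}\dd z\le Cd$ and $\int_{B_h}K_0\le C$, we get
\begin{equation}\label{E3.8}
I_2\ge c_1\int_{B_R}\tilde DK_0-CN\varphi(h)\ge c_1\int_h^{R'}\Big(\frac1{s^n}\int_{Q_s}D\Big)\frac{\dd s}s-CN\varphi(h).
\end{equation}
For $h\le s\le R'$, consider the slab $S=\{p\in\mb+Q_s:|(p-\mb)\cdot e|<h/2\}$, which has measure $hs^{n-1}$. After their common part is removed, the cubes $\xb+Q_s$ and $\yb+Q_s$ become $S+\frac s2e$ and $S-\frac s2e$. Therefore \eqref{E3.5} gives
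$$\int_{\xb+Q_s}u-\int_{\yb+Q_s}u=\int_S\big(u(p+\tfrac s2e)-u(p-\tfrac s2e)\big)\dd p\le hs^{n-1}N\Big(1+\frac{\sqrt n\,s}d\Big)\varphi(s).$$
Since $h\varphi(s)\le s\varphi(h)$, it follows that
$$\frac1{s^n}\int_{Q_s}D\ge N\Big(\varphi(h)-\frac hs\varphi(s)\Big)-\sqrt n\,N\varphi(h)\frac sd.$$
Inserting this in \eqref{E3.8}, we obtain
$$I_2\ge c_1N\Big(\varphi(h)\log\frac{R'}h-h\int_h^r\frac{\varphi(s)}{s^2}\dd s\Big)-CN\varphi(h).$$

\medskip\noindent\underline{Estimate of $I_3$.} The first term of $I_3$ is at least $c_1N\varphi(h)\log(1/R')-CN\varphi(h)$. In $J$, substitute $y=\xb+z$ in the first summand and $y=\yb+z$ in the second. The symmetric difference of $B_R(\xb)$ and $B_R(\yb)$ has measure at most $ChR^{n-1}$. By \eqref{E3.3}, its contribution is at most $C\omega(r)h/R\le C(r/d)\omega(h)$. By \eqref{E3.1}, the remaining part of $J$ is bounded by
$$A\omega(h)\int_{|z|\ge R}\frac{|u(\xb+z)|}{\omega(|z|)|z|^n}\dd z.$$
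For $|z|\le r/4$ we use \eqref{E3.3} and $\omega(|z|)\ge\omega(r)|z|/r$. For $|z|>r/4$ we use $\omega(|z|)\ge\omega(r)/4$ and $T_r(u)\le\omega(r)$. So the last integral is at most $Cr/d$, and
$$I_3\ge c_1N\varphi(h)\log\frac1{R'}-CN\varphi(h)-C\frac rd\,\omega(h).$$

\medskip\noindent\underline{Estimate of $I_4$.} If $K$ is independent of $x$, then $I_4=0$ and we put $\mu(r)=0$. Otherwise we put
$$\mu(r)=\omega(r)+\int_0^r\omega(s)\ell(s)\frac{\dd s}s,$$
which tends to $0$ with $r$ by \eqref{Dini}. For $|z|<R$, \eqref{E3.5} gives $|u(\yb+z)-u(\yb)|\le2N\varphi(|z|)$. Using \eqref{E3.2}, \eqref{E3.3} and Lemma~\ref{L2.4}(iv), we get
\begin{align*}
|I_4|&\le C\omega(h)\Big(N\int_0^r\omega_r^*(s)\frac{\dd s}s+\frac{N\eps}{\ell(h)}+\omega(r)\ell(r)\log\frac1R+T_r(u)\Big)\\
&\le C\mu(r)N\Theta(h)+C\frac rd\,\omega(h).
\end{align*}

\medskip
We now add the four estimates and use \eqref{E3.4} and \eqref{E3.7}. The result is
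$$\frac{c_1}2N\Theta(h)\le C\big(\ell(r)+\mu(r)\big)N\Theta(h)+C\frac rd\,\Theta(h).$$
For small $r_0$ the first term on the right can be absorbed. Thus $N\le Cr/d$, that is, $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}(i)]
The estimate is unchanged when $\omega$ is multiplied by a constant, so assume that $\omega(1)=1$. The kernel $c_n|z|^{-n}$ satisfies \eqref{E3.1} with $A=A(n)$. For $\delta<r$, apply Theorem~\ref{T3.1} to $u_\delta$ in $B_{2r}$, using \eqref{E2.2} and $[f_\delta]_{\omega,B_{2r}}\le[f]_{\omega,B_{3r}}$. By Lemma~\ref{L2.3} and \eqref{E2.3}, the functions $u_\delta$ are bounded and equicontinuous in $B_{r/2}$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Fix $r\le r_0$ with $3r<\dist(\Omega_1,\partial\Omega)$, and let $x_0\in\Omega_1$. Testing \eqref{E1.2} with a bump function of integral one gives
$$\norm{f}_{L^\infty(B_{3r}(x_0))}\le C\big(\norm{u}_{L^1_0}+[f]_{C^\kappa(\Omega)}\big).$$
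For $|x-y|<r/2$, the estimate now follows from Theorem~\ref{T1.2}(i) and Lemma~\ref{L2.4}(v) with $\omega(t)=t^\kappa$. For $|x-y|\ge r/2$ it follows from Lemma~\ref{L2.3}.

Conversely, suppose that $u$ has modulus $C\varphi$ in a ball $B_{3r}\subset\Omega$, where $\varphi(t)=t^\kappa\ell(t)$. Then $\Ld u$ is defined pointwise in $B_r$, and it equals $f$ almost everywhere by Fubini's theorem. For $x,y\in B_r$ and $h=|x-y|\le r/2$,
$$\int_{B_r}\frac{|u(x)-u(x+z)-u(y)+u(y+z)|}{|z|^n}\dd z\le C\int_0^h\varphi(s)\frac{\dd s}s+C\varphi(h)\log\frac1h\le Ch^\kappa.$$
The rest of $\Ld u(x)$ is a linear combination of $u(x)$ and $\int_{|z|>r}u(x+z)|z|^{-n}\dd z$. The latter function is Lipschitz, by the argument used above for $J$. This proves the equivalence for $k=0$.

Let $k\ge1$. Either of the two conditions implies that $u$ is locally Lipschitz; for the condition on $f$, use Theorem~\ref{T1.2}(i) with $\omega(t)=t$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ in a ball $B$. Then $v=\chi u$ is Lipschitz with compact support, and $\Ld v=f+g$ in $B$, where
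$$g(x)=c_n\int\frac{(1-\chi(y))u(y)}{|x-y|^n}\dd y$$
is smooth in $B$. Hence $\partial_iv\in L^1_0$ solves $\Ld\partial_iv=\partial_i(f+g)$ in $B$. The equivalence follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
We first bound $u$, by splitting the kernel as in \cite{FJW22}. Fix $\delta\in(0,1)$ with $\rho_n+2\log\frac1\delta\ge1$, and let $k=\norm{f}_\infty+c_n\delta^{-n}\norm{u}_{L^1}$. Test the equation with $w=(u-k)_+$. The first term in \eqref{E2.4} is nonnegative, so $\int uw\le k\int w$, and hence $w=0$. The same argument applies to $-u$, so $\norm{u}_\infty\le k$.

Let $F$ denote the bracket on the right-hand side of the claimed inequality. Given $x,y\in\Omega$, put $r=\min\{r_0,d(x,y)/6\}$. Then $\ell(r)$ is comparable to $\ell(d(x,y))$. If $|x-y|\ge r/2$, the bound for $\norm{u}_\infty$ is enough. Otherwise we apply Theorem~\ref{T1.2}(i) in $B_{3r}(x)$ with the modulus $\omega(t)=\ell(\min\{t,e^{-\alpha}\})^\alpha$, which is comparable to $\ell^\alpha$. We have
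$$[f]_{\omega,B_{3r}(x)}\le CF\ell(r)^{-1-\alpha},\qquad T_r(u(x+\cdot))\le CF\ell(r)^{-1},$$
and $\omega^*\le C\ell^{1+\alpha}$ by Lemma~\ref{L2.4}(v). Thus $|u(x)-u(y)|\le CF\ell(r)^{-1-\alpha}\ell(|x-y|)^{1+\alpha}$, as required. If $0$ is not an eigenvalue, the Fredholm alternative in $\HH(\Omega)$ gives $\norm{u}_{L^2}\le C\norm{f}_{L^2}$.
\end{proof}

\section{Optimality and classical solutions}\label{S4}

Our example is a superposition of Riesz potentials. The use of Riesz kernels as a heat kernel for $\Ld$ comes from Chen and V\'eron \cite{CV24}.

\begin{proof}[Proof of Theorem~\ref{T1.2}(ii)]
For $0<s\le\frac14$, the Riesz kernel
$$R_s(x)=\gamma_s|x|^{2s-n},\qquad\gamma_s=\frac{\Gamma(\frac n2-s)}{4^s\pi^{n/2}\Gamma(s)},$$
has Fourier multiplier $|\xi|^{-2s}$ \cite[Chapter V]{St70}, and $cs\le\gamma_s\le Cs$. The function $E=\int_0^{1/4}R_s\dd s$ is radially decreasing and locally integrable, and $E(x)\le C|x|^{1/2-n}$ for $|x|\ge1$. Choose a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Put
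$$g(x)=\chi(x)\sgn(x_1)\,\omega(|x_1|),\qquad u=E*g,$$
with $g=0$ on $\{x_1=0\}$. Since $\omega$ is subadditive, $[g]_{\omega,\Rn}<\infty$. The function $u$ is bounded, continuous, odd in $x_1$, and belongs to $L^1_0$. Also $\hat g(\xi)=O(|\xi|)$, so $u\in L^2$. Plancherel's theorem and the identity
$$2\log|\xi|\int_0^{1/4}|\xi|^{-2s}\dd s=1-|\xi|^{-1/2}$$
show that $\Ld u=f$, where $f=g-R_{1/4}*g$. As $R_{1/4}$ is locally integrable and $g$ has compact support, $f$ is bounded and $[f]_{\omega,B_1}<\infty$.

Let $x=(t,x')\in B_{1/100}$ with $t>0$, and put $x^*=(-t,x')$. Then
$$u(x)=\int_{y_1>0}\big(E(x-y)-E(x^*-y)\big)g(y)\dd y,$$
and the integrand is nonnegative. We keep two disjoint regions.

If $y\in B_{t/2}(x)$, then $|x^*-y|\ge3|x-y|$, so $E(x^*-y)\le3^{-1/2}E(x-y)$. Also $g(y)\ge\omega(t)/2$. This region contributes at least
$$c\,\omega(t)\int_{B_{t/2}}E\ge c\,\omega(t)\int_0^{1/4}(t/2)^{2s}\dd s\ge c\,\omega(t)\ell(t).$$

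Next let $y=(0,x')+p$, where $p_1\ge|p|/2$ and $2t\le|p|\le\frac1{10}$. Then $g(y)\ge\omega(|p|)/2$. Both $|x-y|$ and $|x^*-y|$ lie between $|p|/2$ and $3|p|/2$. Their squares differ by $4tp_1$, so they differ by at least $2t/3$. For $0<\tau<\frac15$, the radial profile of $E$ satisfies
$$-E'(\tau)\ge c\,\tau^{-n-1}\int_0^{\ell(\tau)/4}s\,\tau^{2s}\dd s\ge c\,\tau^{-n-1}\ell(\tau)^2.$$
So this region contributes at least $c\,t\int_{2t}^{1/10}\omega(s)\ell(s)^2s^{-2}\dd s$. The part of the integral in \eqref{E1.3} over $(t,2t)$ contributes at most $C\omega(t)\ell(t)$ to $\omega^*(t)$. We conclude that $u(x)\ge c\,\omega^*(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
(i) If $u$ is continuous in $\Omega$, then so is $\Ld^\eps u$, and hence so is any locally uniform limit.

Conversely, let $f$ be continuous and let $\bar B_{3r}\subset\Omega$ with $r\le r_0$. Then $[f]_{\omega,B_{3r}}<\infty$ for some modulus with $\omega(0+)=0$. By Theorem~\ref{T1.2}(i), $u$ has modulus $\varphi=C\omega^*$ in $B_{r/2}$. By \eqref{E2.3}, $\varphi(t)/\ell(t)\to0$ as $t\to0$. For small $\eps$, the mollification $u_\eps$ satisfies $|u_\eps-u|\le\varphi(\eps)$ and $|\nabla u_\eps|\le C\varphi(\eps)/\eps$ in $B_{r/4}$. For $x\in B_{r/8}$, \eqref{E2.2} gives
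$$f_\eps(x)-\Ld^\eps u(x)=c_n\int_{B_\eps}\frac{u_\eps(x)-u_\eps(x+z)}{|z|^n}\dd z+\Ld^\eps(u_\eps-u)(x).$$
Splitting the last term at $|z|=r/8$, we bound the right-hand side by
$$C\varphi(\eps)/\ell(\eps)+C(r)\norm{u_\eps-u}_{L^1_0},$$
which tends to zero. Since $f_\eps\to f$ uniformly in $B_{r/8}$, the claim follows after translating the ball.

(ii) The first assertion follows from Theorem~\ref{T1.2}(i) and Lemma~\ref{L2.4}(iv). For the second, integrate the lower bound $u(z)\ge c\,\omega(z_1)\ell(z_1)$ over the cone $z_1\ge|z|/2$. This gives
$$\int_{B_{1/100}}\frac{|u(z)-u(0)|}{|z|^n}\dd z\ge c\int_0^{1/100}\omega(s)\ell(s)\frac{\dd s}s=\infty.\qedhere$$
\end{proof}

\section{Measurable kernels}\label{S5}

\begin{proof}[Proof of the estimate in Theorem~\ref{T1.5}]
Fix a small $r>0$ with $2r<\dist(\Omega_1,\partial\Omega)$, and take any point of $\Omega_1$ as the origin. By Lemma~\ref{L2.3}, we may normalize so that $\norm{u}_{L^1_0}+\norm{f}_\infty\le1$ and $|u|\le1$ in $B_r$. Constants may now depend on $r$. With $r_k=2^{-k}r$, it suffices to prove that the oscillation of $u$ in $B_{r_k}$ is at most $Ck^{-\beta}$.

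Let $\langle\cdot\rangle_j$ denote the average over $B_{r_j}\setminus B_{r_{j+1}}$ with respect to the measure $|y|^{-n}\dd y$. Each of these annuli has mass $\sigma\log2$. The function $G(t)=\Lambda t_+-\lambda t_-$ is convex, and $tK(x,z)\le G(t)|z|^{-n}$ for all $t\in\R$. For $k\ge1$ define
$$F_k(b)=\sum_{j=0}^{k-1}\langle G(u-b)\rangle_j,\qquad b\in\R.$$
This function decreases, with slope between $-\Lambda k$ and $-\lambda k$. It has a unique zero $m_k\in[-1,1]$.

\medskip\noindent\underline{Step 1: a mean value inequality.} We claim that $u\le m_k+C_1/k$ in $B_{r_k}$, for a constant $C_1$ independent of $k$. We may assume that $k\ge3$. Let $x_0$ maximize $(2r_k-|x|)(u(x)-m_k)$ in $\bar B_{2r_k}$. We may also assume that the maximum is positive, and we put $d=2r_k-|x_0|$. For $|z|\le d/2$,
$$u(x_0+z)-u(x_0)\le\frac{2|z|}d\,(u(x_0)-m_k)\le\frac{4|z|}d.$$
So Lemma~\ref{L2.2} applies. The points outside $B_r$ contribute a bounded amount to $L_Ku(x_0)$, and therefore
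$$-C\le\int_{B_r}\frac{G(u(y)-u(x_0))}{|y-x_0|^n}\dd y.$$
The integral over $B_{d/2}(x_0)$ is at most $C$, and the integral over the rest of $B_{8r_k}$ is at most $C\log(20r_k/d)$. Outside $B_{8r_k}$ we have $\big||y-x_0|^{-n}-|y|^{-n}\big|\le Cr_k|y|^{-n-1}$. So the remaining integral is at most $(\sigma\log2)F_k(u(x_0))+C$. Consequently,
$$\lambda k\,(u(x_0)-m_k)\le-F_k(u(x_0))\le C\log(20r_k/d).$$
For $x\in B_{r_k}$ we have $u(x)-m_k\le(d/r_k)(u(x_0)-m_k)$, and the claim follows. In particular,
\begin{equation}\label{E5.1}
F_k(b)\le-\Lambda C_1\quad\Longrightarrow\quad u\le b\ \text{ in }B_{r_k}.
\end{equation}
The same statement holds for $-u$.

\medskip\noindent\underline{Step 2: nested bounds.} We construct a nonincreasing sequence $a_k$ and a nondecreasing sequence $b_k$ such that
\begin{equation}\label{E5.2}
b_k\le u\le a_k\ \text{ in }B_{r_k},\qquad D_k:=a_k-b_k>0.
\end{equation}
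Start with $a_0=-b_0=1+C_1$ and $X_0=Y_0=\Lambda$. If \eqref{E5.2} holds for the index $j$, write $\langle u\rangle_j=p_ja_j+q_jb_j$, where $p_j,q_j\ge0$ and $p_j+q_j=1$. Then set
\begin{align*}
X_{j+1}&=X_j+\Lambda p_j+\lambda q_j,&a_{j+1}&=a_j-\lambda q_jD_j/X_{j+1},\\
Y_{j+1}&=Y_j+\lambda p_j+\Lambda q_j,&b_{j+1}&=b_j+\lambda p_jD_j/Y_{j+1}.
\end{align*}
Since $X_{j+1},Y_{j+1}\ge2\lambda$, we have
\begin{equation}\label{E5.3}
D_{j+1}=D_j\Big(1-\frac{\lambda q_j}{X_{j+1}}-\frac{\lambda p_j}{Y_{j+1}}\Big)\ge\frac{D_j}2>0.
\end{equation}
Also $X_{j+1}a_{j+1}=X_ja_j+\Lambda p_ja_j+\lambda q_jb_j$. Suppose that \eqref{E5.2} holds for all $j<k$. For such $j$ we have $b_j\le a_k\le a_j$, so the convexity of $G$ gives
\begin{align*}
F_k(a_k)&\le\sum_{j<k}\big(\Lambda p_j(a_j-a_k)-\lambda q_j(a_k-b_j)\big)\\
&=(X_ka_k-X_0a_0)-(X_k-X_0)a_k=-\Lambda(a_0-a_k).
\end{align*}
If $a_k<1$, then \eqref{E5.1} shows that $u\le a_k$ in $B_{r_k}$. If $a_k\ge1$, this bound is trivial. Applying the same argument to $-u$ exchanges $p$ with $q$ and $X$ with $Y$, and gives $u\ge b_k$. So \eqref{E5.2} holds for all $k$.

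\medskip\noindent\underline{Step 3: decay of $D_k$.} Put
$$S_j=X_j+Y_j=2\Lambda+(\lambda+\Lambda)j,\qquad\tau_j=\frac{X_j-Y_j}{S_j},\qquad e_j=p_j-q_j.$$
Then $\tau_0=0$ and $|\tau_j|\le\frac{\Lambda-\lambda}{\Lambda+\lambda}<1$. Let $\Psi(\tau)=-\frac12\log(1-\tau^2)$, which is convex and nonnegative. A direct computation gives
\begin{equation}\label{E5.4}
\frac{q_j}{X_{j+1}}+\frac{p_j}{Y_{j+1}}=\frac{2(1+e_j\tau_{j+1})}{(1-\tau_{j+1}^2)S_{j+1}}\ge\frac2{S_{j+1}}+\frac{2e_j\Psi'(\tau_{j+1})}{S_{j+1}}.
\end{equation}
If $\lambda=\Lambda$, the last term vanishes. Otherwise, we use the identity
$$(\Lambda-\lambda)e_j=S_j(\tau_{j+1}-\tau_j)+(\lambda+\Lambda)\tau_{j+1}.$$
Since $\Psi$ is convex and $\tau\Psi'(\tau)\ge0$, it implies
$$(\Lambda-\lambda)\sum_{j<k}\frac{e_j\Psi'(\tau_{j+1})}{S_{j+1}}\ge\sum_{j<k}\frac{S_j}{S_{j+1}}\big(\Psi(\tau_{j+1})-\Psi(\tau_j)\big)\ge-\sup_j\Psi(\tau_j).$$
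The last inequality follows from summation by parts, because $S_j/S_{j+1}$ increases and lies in $(0,1)$. In both cases, \eqref{E5.3} and \eqref{E5.4} give
$$\log\frac{D_0}{D_k}\ge\sum_{j=1}^k\frac{2\lambda}{S_j}-C\ge\beta\log k-C.$$
Thus $D_k\le Ck^{-\beta}$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{T1.5}]
Suppose first that $\lambda=\Lambda$. Take the solution in Theorem~\ref{T1.2}(ii) with $\omega\equiv1$. Its right-hand side is locally Lipschitz off $\{x_1=0\}$, so the solution is locally Lipschitz and solves the equation pointwise there. At the points of $\{x_1=0\}\cap B_{1/100}$ no Lipschitz function touches it from above or below. After a constant rescaling of the operator, it is therefore the required example.

Now let $\lambda<\Lambda$. Put $a=\frac{\Lambda+\lambda}2$ and $b=\frac{\Lambda-\lambda}2$, so that $1-\beta=b/a$. Define $\varsigma(t)=\sgn\sin(\pi t)$ and
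$$S(t)=\max\{-1,\min\{1,t\sin(\pi t)\}\},\qquad U(t)=t^{-\beta}S(t)\qquad\text{for }t\ge1,$$
with $S=U=0$ for $t<1$. For $x\ne0$ let
$$u(x)=U\Big(\log\frac1{|x|}\Big),\qquad K(x,z)=\Big(a+b\,S\Big(\log\frac1{|x|}\Big)\varsigma\Big(\log\frac1{|z|}\Big)\Big)|z|^{-n},$$
and let $u(0)=0$ and $K(0,z)=a|z|^{-n}$. Then $K$ satisfies \eqref{kernel}. The function $u$ is continuous, supported in $\bar B_{1/e}$, and locally Lipschitz away from $0$. On a sequence of spheres shrinking to $0$, it takes the values $\pm\ell(|x|)^\beta$ alternately. In particular, no Lipschitz function touches $u$ at $0$. So it only remains to show that $L_Ku(x)$ is bounded for small $x\ne0$.

If $|y|=e^{-s}\le1$ and $|w|\le|y|/2$, then
\begin{equation}\label{E5.5}
|u(y+w)-u(y)|\le C(1+s)^{-\beta}\min\{1,(1+s)|w|/|y|\}.
\end{equation}
Let $|x|=e^{-t}$ with $t$ large. By \eqref{E5.5}, the region $|z|<|x|/2$ contributes $O(t^{-\beta}\log t)$ to $L_Ku(x)$. The region $|x|/2\le|z|\le2|x|$ contributes $O(1)$, and the region $|z|\ge1$ contributes nothing. In the remaining region we replace $u(x+z)$ by $u(z)$. By \eqref{E5.5}, the error is at most
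$$C\int_0^t(1+s)^{-\beta}\min\{1,(1+s)e^{s-t}\}\dd s\le C\big(t^2e^{-t/2}+t^{-\beta}\log t\big).$$
Hence
$$\sigma^{-1}L_Ku(x)=\int_0^t\big(U(t)-U(s)\big)\big(a+bS(t)\varsigma(s)\big)\dd s+O(1).$$
In $[j,j+1]$, the functions $S$ and $\varsigma$ differ on a set of measure $O(1/j)$. So $U(s)-s^{-\beta}\varsigma(s)$ is integrable on $(1,\infty)$, and
$$\int_0^t\varsigma=O(1),\qquad\int_0^tU=O(1),\qquad\int_0^tU\varsigma=\frac{t^{1-\beta}}{1-\beta}+O(1).$$
It follows that
$$\sigma^{-1}L_Ku(x)=S(t)\,t^{1-\beta}\Big(a-\frac b{1-\beta}\Big)+O(1)=O(1).\qedhere$$
\end{proof}

\section{Harnack inequality}\label{S6}

We first prove \eqref{E1.6} for all the operators of Section~\ref{S2}. The touching argument is that of \cite[Theorem 4.1]{BRSS26}, with the dependence on $r$ made explicit.

\begin{thm}\label{T6.1}
Let $r_0$ be as in Lemma~\ref{L2.3}. If $r\le r_0$ and $u$ is a viscosity solution of \eqref{E2.1} in $B_r$ with $u\ge0$ in $B_r$, then \eqref{E1.6} holds with $C=C(n,\lambda,\Lambda,A,\theta)$.
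\end{thm}

\begin{proof}
Let $r'=(1+\theta)r/2$ and $\eta(x)=(r'-|x|)_+/r$. For $\eps>0$, the function $(u+\eps)/\eta$ attains its minimum $t$ over $B_{r'}$ at some point $x_0$. We have $u(x_0)\le t\le C(\inf_{B_{\theta r}}u+\eps)$. The function $w=u+\eps-t\eta$ is nonnegative in $B_r$ and vanishes at $x_0$. So Lemma~\ref{L2.2} gives $L_Ku(x_0)\ge-\norm{f}_{L^\infty(B_r)}-At$.

For all $y$ we have $K(x_0,y-x_0)\ge\lambda(r+|y|)^{-n}$. For $y\in B_r$ we have $u(x_0)-u(y)\le t|x_0-y|/r-w(y)$ and $w\ge u-t$. Hence
$$\int_{B_r}\big(u(x_0)-u(y)\big)K(x_0,y-x_0)\dd y\le Ct-\lambda\int_{B_r}\frac{u(y)}{(r+|y|)^n}\dd y.$$
For $y\notin B_r$ we have $|y-x_0|\ge c(r+|y|)$. So the rest of $L_Ku(x_0)$ is at most
$$\frac{Ct}{\ell(r)}-\lambda\int_{B_r^c}\frac{u_+(y)}{(r+|y|)^n}\dd y+CT_r(u_-).$$
Adding these bounds and letting $\eps\to0$, we obtain
$$\ell(r)T_r(u_+)\le C\Big(\inf_{B_{\theta r}}u+\ell(r)\big(\norm{f}_{L^\infty(B_r)}+T_r(u_-)\big)\Big).$$
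Lemma~\ref{L2.3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.6}]
To get \eqref{E1.6}, apply Theorem~\ref{T6.1} to $u_\delta$ in $B_{r-\delta}$, with $(1+\theta)/2$ in place of $\theta$, and let $\delta\to0$. We turn to \eqref{E1.7}.

\medskip\noindent\underline{Upper bound.} Let $u\ge0$ satisfy $\Ld u=0$ in $B_r$ and $T_r(u)=1$. Fix $\tau\in(\theta,1)$; the constants below depend on $n,\theta,\tau$. Lemma~\ref{L2.3} gives $u\le C\ell(r)$ in $B_{\tau r}$. For $\omega(t)=t$ we have $\omega_s^*(t)=\ell(s)t$. So Theorem~\ref{T1.2}(i), applied with radius $(1-\tau)r/3$ around each point of $B_{\tau r}$, shows that $u$ is Lipschitz in $B_{\tau r}$ with constant $C\ell(r)/r$. Evaluating \eqref{E1.1} at $x\in B_{\theta r}$, we find
$$\frac{\sigma\,u(x)}{\ell(r)}=P(x)+O(\ell(r)),\qquad\text{where }P(x)=\int_{|y|\ge\tau r}\frac{u(y)}{|x-y|^n}\dd y.$$
Moreover, $P(x)\ge T_r(u)-C\ell(r)=1-C\ell(r)$. For $x,x'\in B_{\theta r}$ and $|y|\ge\tau r$ we have $|x'-y|/|x-y|\le(\tau+\theta)/(\tau-\theta)$. Therefore
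$$\limsup_{r\to0}H(r,\theta)\le\Big(\frac{\tau+\theta}{\tau-\theta}\Big)^n.$$
Now let $\tau\to1$.

\medskip\noindent\underline{Lower bound.} Let $D$ be a ball whose closure is disjoint from $\bar B_1$. Put $g(x)=c_n\int_D|x-y|^{-n}\dd y$, so that $\Ld\one_D=-g$ in $B_1$, and let $\mu=2\log(1/r)$. By \eqref{E2.4}, for large $\mu$ the form $\cE(\cdot,\cdot)+\mu(\cdot,\cdot)_{L^2}$ is coercive on $\HH(B_1)$. Hence there is $w_\mu\in\HH(B_1)$ with
$$\Ld w_\mu+\mu w_\mu=g\ \text{ in }B_1,\qquad\norm{w_\mu}_{L^2}\le\frac{\norm{g}_{L^2(B_1)}}{\mu-C}.$$
Since $\cE(v_+,v_-)\le0$ for every $v\in\HH(B_1)$, testing with $(w_\mu)_-$ shows that $w_\mu\ge0$. The symbol of $\Ld$ gives the scaling rule $\Ld[v(\cdot/r)]=(\Ld v+\mu v)(\cdot/r)$. So $u=(\one_D+w_\mu)(\cdot/r)$ is nonnegative and solves $\Ld u=0$ in $B_r$. As $r\to0$, we have $\mu w_\mu=g-\Ld w_\mu\to g$ in the sense of distributions in $B_1$. Consequently,
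$$\liminf_{r\to0}H(r,\theta)\ge\frac{\sup_{B_\theta}g}{\inf_{B_\theta}g}.$$
When $D$ shrinks to a point of $\partial B_1$, this ratio tends to $\big(\frac{1+\theta}{1-\theta}\big)^n$.
\end{proof}

\end{document}
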